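\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\PLS}{\cc{PLS}}
\newcommand{\PPAD}{\cc{PPAD}}
\newcommand{\PPA}{\cc{PPA}}
\newcommand{\PPP}{\cc{PPP}}
\newcommand{\TFNP}{\cc{TFNP}}
\newcommand{\Tarski}{\ensuremath{\mathtt{Tarski}}}
\newcommand{\LT}{\ensuremath{\mathtt{LatticeTarski}}}
\newcommand{\RT}{\ensuremath{\mathtt{RankedTarski}}}
\newcommand{\IT}{\ensuremath{\mathtt{IntegerTarski}}}
\newcommand{\QG}{\ensuremath{\mathtt{QuadraticGame}}}
\newcommand{\Iter}{\ensuremath{\mathtt{Iter}}}

\begin{document}

\title{Tarski's Theorem beyond the Grid,\\ Supermodular Games, and the Complexity of Local Search}
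\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tarski's theorem holds on every complete lattice, but its complexity has been studied almost
exclusively on the full integer grid. There, finding a fixed point is in $\PLS\cap\PPAD$, and it is
not known to be complete for any standard class. We show that the problem becomes \PLS-complete
once the grid is cut down by explicit linear inequalities that preserve its lattice structure.
Hardness holds when the resulting lattice is a chain and the map, which is guaranteed to be
monotone, is a translation followed by rounding to the nearest feasible point. Thus every
polynomial local search problem reduces to the iteration of a monotone map. As a consequence,
computing an equilibrium of a supermodular game with linearly constrained integer strategies is
\PLS-complete, even for symmetric two-player games with quadratic payoffs and unique, efficiently
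computable best responses. In the black box model these problems need exponentially many queries
and do not reduce to Brouwer's theorem. More generally, the fixed point problem is \PLS-complete
for succinct lattices that come with a rank function. Without one it lies, in the black box model,
outside each of \PLS, \PPA{} and \PPP.

\vspace*{0.15in}
\noindent{\bf Keywords.} Tarski's fixed point theorem, monotone functions, lattices, total search
problems, \PLS, \PPAD, supermodular games, integer programming, query complexity.
\end{abstract}

\section{Introduction}

We usually come to understand the computational content of an existence theorem through a
completeness result. Brouwer's theorem is complete for \PPAD{} \cite{Pap94}, and Banach's theorem
for general metrics is complete for \cc{CLS} \cite{DTZ18}. Tarski's theorem \cite{Tar55} says that
a monotone map of a complete lattice to itself has a fixed point. It underlies the theory of
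supermodular games \cite{MR90,Top98} and much of program verification, and it has had no such result.

Etessami, Papadimitriou, Rubinstein and Yannakakis \cite{EPRY20} studied the problem \Tarski{} of
finding a fixed point of a monotone map on a full $d$-dimensional grid, and placed it in both \PLS{}
and \PPAD. The second containment suggests that equilibria obtained from Tarski's theorem are, for
computational purposes, a special kind of Brouwer fixed point. Its proof, however, interpolates the
map over a box, and so uses much more than the order. The known fast algorithms also use more, since
they rely on jumping to the middle of an interval. It is natural to ask how much of this picture
belongs to Tarski's theorem, and how much to the grid.

We answer this question here. Our main setting is only a small step away from the grid. Call an
inequality $a x_i-b x_j\le c$ with $a,b\ge 0$ {\em bimonotone}. Such inequalities are the standard
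way to describe polyhedral sublattices of Euclidean space \cite{Vei89}, and they express ordinary
side constraints, for example that one quantity may not exceed a fixed multiple of another. The grid
points that satisfy a system of them form a lattice, and Tarski's theorem applies to it.

\begin{itemize}
\item Finding a fixed point of a monotone map on such a lattice is {\em \PLS-complete}
(Theorem~\ref{thm:main}). The same is true for succinctly presented lattices with a computable rank
function. The hard instances are chains, and the map on them is always monotone, so the difficulty
lies in finding a fixed point and not in finding a violation of monotonicity.

\item Finding a pure Nash equilibrium of a {\em supermodular game} on such strategy sets, given
best-response circuits, is also \PLS-complete (Theorem~\ref{thm:games}). In the hard games each of
two players picks a number, and wants it to exceed the opponent's number by a fixed amount $\Delta$.
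Even finding a correlated equilibrium of these games is \PLS-hard.

\item In the black box model these fixed point problems are in neither \PPA{} nor \PPP, and hence not
in \PPAD{} (Corollary~\ref{cor:bb}). So {\em Tarski's theorem is not, in general, a special case of
Brouwer's}. Exponentially many queries are needed already for a subset of the line with its usual order.

\item For succinct lattices without a rank function, the problem is not in \PLS{} either in the black
box model (Theorem~\ref{thm:unranked}). It therefore escapes all five of the classical subclasses of \TFNP.

\item Finally, \cite{EPRY20} asked in passing for the complexity of computing the dimension of an
explicitly given lattice. Appendix~\ref{app:dim} gives a short argument that this is \cc{NP}-hard.
\end{itemize}

These results do not classify the problem on the full grid, whose completeness for a natural class
remains open. They do identify what makes that case easier, namely the ability to round an arbitrary
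point into the lattice (Proposition~\ref{prop:round}).

There are two obstacles to reducing local search to Tarski's theorem. Improving paths cross one
another, whereas the orbits of a monotone map on a chain cannot. Also, a monotone map can never jump
over one of its fixed points. We overcome both by giving up on following individual paths. An element
of our chain consists of a time and a {\em token}, which certifies that the search still has somewhere
to go. Tokens never pass each other, and they merge when they meet. Renewing a token takes a sweep of
exponential length, but this costs only polynomially many bits.

\medskip
\noindent{\em Prior related work:} On the grid with side $N$, Dang, Qi and Ye \cite{DQY11} gave an
$O(\log^d N)$ algorithm. Chen, Gao, Li, Rubinstein and Yannakakis \cite{CGLRY26} recently proved an
upper bound of $O(5^d\log^{\lceil\log d\rceil}N)$ queries, together with a super-polynomial lower
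bound whose exponent is also logarithmic in $d$. Batziou, Fearnley, Hollender and Savani
\cite{BFHS26} gave a subexponential-time reduction from \cc{UEOPL} to \Tarski, and derived conditional
time lower bounds from it. Our reduction concerns a more general problem, but it runs in polynomial
time and starts from the whole of \PLS. For general lattices, Chang, Lyuu and Ti \cite{CLT08} proved a
query lower bound linear in the size of the lattice when the order itself is hidden in an oracle. When
the lattice is completely known and computation is free, \cite{EPRY20} showed how to transfer query
algorithms from the grid. Neither work gives a completeness result for general lattices.

The lattice structure of integer solutions to bimonotone inequalities was exploited by Hochbaum and
Naor \cite{HN94}, and Lagarias \cite{Lag85} proved that their feasibility problem is \cc{NP}-complete.
Lemma~\ref{lem:encode} is an order-preserving encoding in the same spirit, and uses the familiar device
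of packing linear equations into the digits of a large integer. The proof of
Theorem~\ref{thm:unranked} is an instance of the infinite-model method for separations from \PLS{}
\cite{CK98,BM04}.

\medskip
The paper is organized as follows. Section~\ref{sec:basics} defines the problems.
Section~\ref{sec:main} proves \PLS-completeness, and Section~\ref{sec:games} applies it to games.
Section~\ref{sec:general} treats the black box model and general lattices.
Section~\ref{sec:concl} lists open questions.

\section{Basics}\label{sec:basics}

We write $[N]=\{0,\dots,N-1\}$, and compare vectors coordinatewise. As usual, we obtain total search
problems by accepting evidence of a broken hypothesis as an answer.

\begin{definition}[\LT]
\ 

{\bf Input:} Boolean circuits for membership in a set $L\subseteq\{0,1\}^n$, for two binary operations
$\wedge,\vee$ on $\{0,1\}^n$, and for a map $f$ on $\{0,1\}^n$, together with an element $\bot\in L$.
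We write $x\le y$ for $x\wedge y=x$.

{\bf Output:} An element $x\in L$ with $f(x)=x$, or a {\em witness}. A witness consists of at most three
elements of $L$ showing that one of the following statements is false: $L$ is closed under $\wedge$,
$\vee$ and $f$; the operations satisfy the commutative, associative and absorption laws on $L$;
$\bot\le x$ for all $x\in L$; and $x\le y$ implies $f(x)\le f(y)$ for all $x,y\in L$.
\end{definition}

An instance is {\em valid} if it has no witness. A valid instance has a fixed point by Tarski's theorem,
so the problem is in \TFNP.

In the variant \RT, the input also contains a circuit for an integer-valued {\em rank function} $\rho$.
A pair $x\le y$ in $L$ with $x\ne y$ and $\rho(x)\ge\rho(y)$ is an additional kind of witness.

\begin{definition}[\IT]
An {\em integer lattice} is the set $L$ of points of a grid $[N]^d$ that satisfy an explicit list of
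bimonotone inequalities, with $N$ and all coefficients given in binary. The problem \IT{} is the special
case of \RT{} in which $L$ is given in this way, $\wedge$ and $\vee$ are the coordinatewise minimum and
maximum, and $\rho(x)=\sum_i x_i$.
\end{definition}

An integer lattice is indeed closed under $\wedge$ and $\vee$. Suppose that $x$ and $y$ satisfy
$ax_i-bx_j\le c$. The left-hand side at $x\vee y$ is at most its value at whichever of $x,y$ is larger in
coordinate $i$. At $x\wedge y$ it is at most its value at whichever is smaller in coordinate $j$.
The problem \Tarski{} of \cite{EPRY20} is the case with no inequalities.

We reduce from the following standard \PLS-complete problem (see \cite{JPY88,BM04,FGHS23}).

\begin{definition}[\Iter]
The input is a circuit $s:[N]\to[N]$, where $N\ge4$ is a power of two and $s(0)>0$. A vertex $v$ is
{\em active} if $s(v)>v$. The task is to find a {\em solution}, that is, an active vertex $v$ such that
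$s(v)$ is not active.
\end{definition}

In the {\em black box model} the circuits are replaced by oracles. A reduction must then answer each query
to the target instance, and decode each solution, using a number of queries polynomial in the bit length of
the elements. See \cite{GHJ24} for this model and its relation to oracle separations.

\section{Computing a Tarski fixed point on a sublattice of the grid is \PLS-complete}\label{sec:main}

\begin{theorem}\label{thm:main}
\IT{} and \RT{} are \PLS-complete. They are \PLS-hard even on valid instances of the following form.
The lattice $L$ is a chain whose elements have distinct first coordinates, and for some integer $\Delta>0$,
$f(x)$ is the unique element of $L$ whose first coordinate is closest to $x_1+\Delta$.
\end{theorem}

Since \IT{} is a special case of \RT, it is enough to show containment for \RT{} and hardness for \IT.

\subsection*{$\RT\in\PLS$}

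This is the iteration argument of \cite{EPRY20}. Let
\[
X=\{x\in L: f(x)\in L\text{ and }x\le f(x)\}.
\]
If $\bot\notin X$, we have a witness at once. Otherwise, consider the local search problem on $X$ that
starts at $\bot$, has payoff $\rho$, and moves from $x$ to $y=f(x)$ whenever $y\in X$ and $\rho(y)>\rho(x)$.

Let $x$ be a local optimum and $y=f(x)$. If $y=x$, we have a fixed point. If $y\ne x$ and
$\rho(y)\le\rho(x)$, the pair $x,y$ is a witness against $\rho$. In the remaining case $y\notin X$. Then either
$f(y)\notin L$, or $x\le y$ and $f(x)=y\not\le f(y)$. Both give a witness.

\subsection*{From local search to layers of tokens}

Fix an instance $s$ of \Iter, and let $G$ be the set of active vertices that are not solutions. Thus $i\in G$
implies that $s(i)$ is active.

We define $N^2$ {\em layers} $\Lambda_t\subseteq[N]$, whose elements we call tokens. Write each $t\in[N^2]$ as
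$t=\tau N+j$ with $\tau,j\in[N]$, and call $\tau$ the {\em stage} of $t$. If $\tau$ is a solution, let
\[
\Lambda_t=\{0\}\ \text{ for } j=0,\qquad\qquad \Lambda_t=\emptyset\ \text{ for } j>0,
\]
and call the layer with $j=0$ {\em terminal}. If $\tau$ is not a solution, let
$\Lambda_t=P_\tau\cup E_{\tau,j}\cup R_{\tau,j}$, where
\begin{align*}
P_\tau&=\{i\in G: i<\tau<s(i)\},\\
E_{\tau,j}&=\{i\in G: j\le i<\tau=s(i)\},\\
R_{\tau,j}&=\{\min(j,\tau)\}\ \text{ if }\tau\in G,\qquad R_{\tau,j}=\emptyset\ \text{ otherwise.}
\end{align*}
The tokens in $P_\tau$ stand for the edges $i\to s(i)$ that pass over $\tau$, and those in $E_{\tau,j}$ stand
for edges that end at $\tau$. The {\em runner} in $R_{\tau,j}$ moves from position $0$ to position $\tau$. It
collects the ending edges on its way, and then becomes the token of the new edge $\tau\to s(\tau)$.

Membership in a layer, and whether a layer is terminal, can be decided with $O(1)$ evaluations of $s$. Also
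$\Lambda_0=\{0\}$, whether $0$ is a solution or lies in $G$.

\begin{lemma}\label{lem:layers}
Let $i\in\Lambda_t$, where layer $t$ is not terminal. Then $t+1<N^2$, and either layer $t+1$ is terminal, or
$i\in\Lambda_{t+1}$, or $i+1\in\Lambda_{t+1}$.
\end{lemma}

\begin{proof}
Write $t=\tau N+j$. The layer is nonempty and not terminal, so $\tau$ is not a solution.

Suppose first that $j<N-1$. If $i\in P_\tau$, then $i\in\Lambda_{t+1}$. If $i\in R_{\tau,j}$, then
$\min(j+1,\tau)$ equals $i$ or $i+1$, and it lies in $R_{\tau,j+1}$. If $i\in E_{\tau,j}$ and $i>j$, then
$i\in E_{\tau,j+1}$. Finally, let $i\in E_{\tau,j}$ with $i=j$. Since $i\in G$, the vertex $\tau=s(i)$ is active.
It is not a solution, so $\tau\in G$. Hence $i=\min(j,\tau)\in R_{\tau,j}$, a case already treated.

Now suppose that $j=N-1$. Then $E_{\tau,j}$ is empty and $R_{\tau,j}\subseteq\{\tau\}$, so $i\in G$ and
$i\le\tau<s(i)$. In particular $\tau+1\le N-1$, and $t+1=(\tau+1)N<N^2$. If $\tau+1$ is a solution, layer $t+1$ is
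terminal. Otherwise $i<\tau+1\le s(i)$ gives $i\in P_{\tau+1}\cup E_{\tau+1,0}\subseteq\Lambda_{t+1}$.
\end{proof}

\subsection*{Placing the layers on a line}

Let $K=32N$. Take any integer $W\ge1$ and any integers $w(t,i)\in[W]$. (Their values will be dictated by the
encoding in the next subsection.) Define
\begin{equation}\label{eq:S}
z(t,i)=(Kt+8i)\,W+w(t,i),\qquad S=\{z(t,i): t\in[N^2],\ i\in\Lambda_t\},\qquad \Delta=(K+2)W.
\end{equation}
The least element of $S$ is $z(0,0)$, and $(t,i)$ is easily recovered from $z(t,i)$.

\begin{lemma}\label{lem:line}
For every $z\in S$ there is a unique element $\phi(z)\in S$ closest to $z+\Delta$. The map $\phi$ is monotone and
satisfies $\phi(z)\ge z$. Its fixed points are exactly the elements of the terminal layers. The pair $(t',i')$
representing $\phi(z)$ can be found with $O(1)$ evaluations of $s$.
\end{lemma}

\begin{proof}
Measure positions and distances in units of $W$. Every element of layer $t'$ then lies in $[Kt',Kt'+8N)$. For
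$z=z(t,i)$, the {\em target} $z+\Delta$ lies in
\[
[\,K(t+1)+8i+2,\ K(t+1)+8i+3\,)\ \subseteq\ [\,K(t+1),\ K(t+1)+8N\,).
\]
So the elements of layer $t+1$ are within distance $8N$ of the target, and the elements of all other layers are
more than $K-8N=24N$ away.

Suppose that layer $t$ is not terminal. By Lemma~\ref{lem:layers}, layer $t+1$ is nonempty, so the closest element
belongs to it. If layer $t+1$ is terminal, it has only one element. Otherwise it contains token $i$ or token $i+1$.
In that layer, token $i$ is at distance less than $3$ from the target, token $i+1$ is at distance between $5$ and
$7$, and every other token is at distance more than $9$. Hence $\phi(z)$ is $z(t+1,i)$ if $i\in\Lambda_{t+1}$, and
$z(t+1,i+1)$ if not. In all these cases $\phi(z)>z$.

Suppose that layer $t$ is terminal. Then $i=0$, and layers $t+1,t+2,t+3$ are empty because $N\ge4$. The element $z$
is at distance $K+2$ from the target. Every smaller element is farther away, and every larger element is more than
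$3K-3$ away. Hence $\phi(z)=z$.

For monotonicity, let $z<z'$ have targets $u<u'$, and put $a=\phi(z)$ and $a'=\phi(z')$. Adding the inequalities
$(u-a)^2\le(u-a')^2$ and $(u'-a')^2\le(u'-a)^2$ gives $(a-a')(u'-u)\le0$. Therefore $a\le a'$.
\end{proof}

Taking $W=1$ already proves that \RT{} is \PLS-hard: use the chain $S$ with $\rho(z)=z$ and $f=\phi$, and read a
solution off the stage of any fixed point. It remains to describe $S$ by explicit inequalities.

\subsection*{Describing the chain by bimonotone inequalities}

\begin{lemma}\label{lem:encode}
Let $C$ be a Boolean circuit with $m$ inputs, and let $q(b)=\sum_k\alpha_kb_k$ for positive integers
$\alpha_1,\dots,\alpha_m$. In polynomial time we can construct an integer $W\ge1$, a polynomial-time function
$w:\{0,1\}^m\to[W]$, and an integer lattice $L$ with these properties.
\begin{enumerate}
\item The set of first coordinates of $L$ is $\{q(b)W+w(b): C(b)=1\}$.
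\item Every other coordinate of a point of $L$ is a nondecreasing, polynomial-time computable function of the first
coordinate. In particular, $L$ is a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
We first express $C$ by linear equations. Assume that all its gates are NAND gates. Introduce $0/1$ variables
$z_0,\dots,z_{r-1}$: one for each input, one for the value of each gate, and one slack variable for each gate. For a
gate with inputs $z_a,z_b$, value $z_g$ and slack $z_h$, impose
\[
z_a+z_b+2z_g-z_h=2 .
\]
For each choice of $z_a,z_b$ this has exactly one $0/1$ solution, and in it $z_g=\mathrm{NAND}(z_a,z_b)$. Add an equation
saying that the output gate has value $1$. Also add an integer variable $z_r$ with $0\le z_r\le U:=\sum_k\alpha_k$, and
an equation saying that $z_r=q(b)$, where $b$ is the vector of input variables. The solutions of this system correspond
one-to-one to the accepted inputs.

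Choose an integer $H\ge U$ such that every equation $a\cdot z=\beta$ of the system has $\|a\|_1U\le H$ and
$|\beta|\le H$. Let $B=8H$, and represent the vector $z$ by the single integer
\[
Z=\sum_{k=0}^r z_kB^k\ \in\ [B^{r+1}].
\]
Let $W=B^r$, and let $w(b)=\sum_{k<r}z_kB^k$, where the $z_k$ are the input, gate and slack values determined by $b$.
The first coordinate of our lattice is $Z$, and all coordinates range over $[B^{r+1}]$.

{\em Enforcing the ranges of the digits.} Let $U_k=1$ for $k<r$, and $U_r=U$. For each $k$ introduce a coordinate $y$
with
\[
0\ \le\ Z-B^{k+1}y\ \le\ (U_k+1)B^k-1 .
\]
Since $U_k<B$, this forces $y=\lfloor Z/B^{k+1}\rfloor$. It can be satisfied exactly when the $k$-th base-$B$ digit of
$Z$ is at most $U_k$.

{\em Enforcing an equation $a\cdot z=\beta$.} Let $c\in[B^{r+1}]$ be the residue of $\sum_ka_kB^{r-k}$ modulo $B^{r+1}$.
Introduce a coordinate $y$ with
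\begin{equation}\label{eq:window}
-B^r/4\ \le\ cZ-\beta B^r-B^{r+1}y\ \le\ B^r/4 .
\end{equation}
Suppose that the digits of $Z$ are in range, and expand
\[
\Big(\sum_k a_kB^{r-k}\Big)\Big(\sum_l z_lB^l\Big)=\sum_{p=0}^{2r}e_pB^p,\qquad e_p=\sum_{l-k=p-r}a_kz_l .
\]
Then $e_r=a\cdot z$, and $|e_p|\le H$ for all $p$. The low-order part $D=\sum_{p<r}e_pB^p$ satisfies
$|D|\le 2HB^{r-1}=B^r/4$, and
\[
cZ-\beta B^r\ \equiv\ (a\cdot z-\beta)B^r+D\pmod{B^{r+1}} .
\]
We have $|a\cdot z-\beta|\le2H=B/4$, so the right-hand side has absolute value less than $B^{r+1}/2$. It is therefore the
residue of least absolute value. This absolute value is at most $B^r/4$ if $a\cdot z=\beta$, and at least $3B^r/4$
otherwise. Thus (\ref{eq:window}) has an integer solution $y$ exactly when the equation holds.

That solution is the integer nearest to $(cZ-\beta B^r)/B^{r+1}$. It is a nondecreasing function of $Z$, because $c\ge0$.
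It lies between $0$ and $Z$, and hence in the grid, because $0\le c<B^{r+1}$ and $|\beta|\le B/8$.

Each inequality above involves $Z$ and one other coordinate, with coefficients of opposite signs, so it is bimonotone.
All numbers have polynomially many bits. Both properties follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Containment was shown above. For hardness, let $C$ be a circuit that reads the binary digits of $t$ and $i$ and accepts when
$i\in\Lambda_t$. The function $q=Kt+8i$ is linear in these digits, with positive coefficients. Lemma~\ref{lem:encode} gives
$W$, $w$, and an integer lattice $L$ that is order-isomorphic, through its first coordinate, to the set $S$ of (\ref{eq:S}).
Both directions of the isomorphism are computable in polynomial time.

Let $\bot$ correspond to $z(0,0)$, and let $f$ correspond to $\phi$. (The values of $f$ outside $L$ play no role.) By
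Lemma~\ref{lem:line}, $f$ is computable in polynomial time, the instance is valid, and it has the form stated in the theorem.
The only acceptable outputs are therefore fixed points. Each of them lies in a terminal layer, whose stage is a solution of
the \Iter{} instance.
\end{proof}

\subsection*{What makes the grid easier}

Let $L\subseteq[N]^d$ be an integer lattice with greatest element $\top$. For $x\in[N]^d$, let $r(x)$ be the least element of
$L$ above $x\wedge\top$. It exists because $L$ is closed under meets. The next observation is the embedding argument of
\cite{EPRY20}, with attention paid to running time.

\begin{proposition}\label{prop:round}
On any family of integer lattices for which $r$ is computable in polynomial time, \IT{} reduces in polynomial time to \Tarski{}
in the same dimension.
\end{proposition}

\begin{proof}
The map $r$ is monotone, and it is the identity on $L$. Apply \Tarski{} to $f\circ r$. A violation of monotonicity at $x\le y$
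gives one for $f$ at $r(x)\le r(y)$. Suppose instead that $x=f(r(x))$. If $x\in L$, then $f(x)=x$. If $x\notin L$, then $r(x)$
shows that $L$ is not closed under $f$.
\end{proof}

This applies to difference constraints $x_i-x_j\le c$, for which $r$ can be computed by linear programming. It also applies in
every fixed dimension, by Lenstra's algorithm \cite{Len83}, and there it gives a polynomial-time algorithm by \cite{DQY11}.
In contrast, our hard lattices are chains, on which $O(\log|L|)$ queries to $f$ suffice when computation is free.
Theorem~\ref{thm:main} shows that the query algorithms of \cite{EPRY20} for known lattices cannot in general be implemented
efficiently, unless $\PLS=\cc{FP}$.

\section{Supermodular Games}\label{sec:games}

Consider a game in which the strategy set of player $i$ is an integer lattice $S_i$. Suppose that her payoff $u_i$ is an
explicit quadratic polynomial in the coordinates of all the players, in which every product of two distinct variables has a
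nonnegative coefficient. Such a polynomial is supermodular:
\[
u_i(x\vee y)+u_i(x\wedge y)\ \ge\ u_i(x)+u_i(y).
\]
So the game is supermodular, and each player has a greatest best response to every profile of her opponents \cite{Top98}. As in
\cite{EPRY20}, we assume that these best responses are supplied with the game. The complexity we measure is therefore that of
reaching an equilibrium, and not that of a single player's optimization problem.

\begin{definition}[\QG]
\ 

{\bf Input:} A game as above and, for each player $i$, an element $\bot_i\in S_i$ and a circuit $\beta_i$. It is claimed that
$\bot_i$ is the least element of $S_i$, and that $\beta_i(x_{-i})$ is the greatest best response to $x_{-i}$.

{\bf Output:} A strategy profile $x$ with $\beta_i(x_{-i})=x_i$ for all $i$, or a refutation of one of the claims. The first
claim is refuted by a strategy that is not above $\bot_i$. The second is refuted by a profile $x_{-i}$ with
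$\beta_i(x_{-i})\notin S_i$. It is also refuted by a profile $x_{-i}$ together with a strategy that is a strictly better reply
than $\beta_i(x_{-i})$, or is an equally good reply and is not below $\beta_i(x_{-i})$.
\end{definition}

\begin{theorem}\label{thm:games}
\QG{} is \PLS-complete. It is \PLS-hard already for symmetric two-player games with payoffs
\[
u_1(x,y)=-(x_1-y_1-\Delta)^2,\qquad u_2(x,y)=-(y_1-x_1-\Delta)^2,
\]
in which best responses are unique and are computed correctly by the given circuits. For these games it is \PLS-hard to find
any pure, mixed or correlated equilibrium, given as an explicit list of probabilities.
\end{theorem}

\begin{proof}
For containment, apply \IT{} to the lattice $\prod_iS_i$ and the map $x\mapsto(\beta_i(x_{-i}))_i$. A fixed point is an acceptable
output, and a failure of closure or of minimality of $(\bot_i)_i$ refutes a claim directly. A violation of monotonicity gives a
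player $i$ and profiles $x_{-i}\le x'_{-i}$ such that $p=\beta_i(x_{-i})$ is not below $p'=\beta_i(x'_{-i})$. We may assume that
$p,p'\in S_i$. By supermodularity,
\[
u_i(p\vee p',x'_{-i})-u_i(p',x'_{-i})\ \ge\ u_i(p,x_{-i})-u_i(p\wedge p',x_{-i}).
\]
If the right-hand side is negative, $p\wedge p'$ is a better reply to $x_{-i}$ than $p$. Otherwise $p\vee p'$ is at least as good a
reply to $x'_{-i}$ as $p'$, and it is not below $p'$. Either way we have a refutation.

For hardness, take $L$, $f$ and $\Delta$ from the proof of Theorem~\ref{thm:main}, and give both players the strategy set $L$. The
only product of distinct variables in the payoffs is $x_1y_1$, and its coefficient is $2$. The unique best response to $y$ is $f(y)$,
and $f(y)\ge y$ by Lemma~\ref{lem:line}.

Consider any correlated equilibrium; pure and mixed Nash equilibria are special cases. Let $a$ and $b$ be the least strategies in the
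chain $L$ that players 1 and 2, respectively, use with positive probability. Suppose that $a<f(b)$. For every $y\ge b$, supermodularity
and uniqueness of best responses give
\[
u_1(f(b),y)-u_1(a,y)\ \ge\ u_1(f(b),b)-u_1(a,b)\ >\ 0 .
\]
Player 1 would then gain by playing $f(b)$ whenever she is told to play $a$, a contradiction. Hence $a\ge f(b)\ge b$, and symmetrically
$b\ge f(a)\ge a$. It follows that $a=b=f(a)$, so $a$ is a fixed point of $f$.
\end{proof}

\section{Computing a Tarski fixed point on general succinct lattices}\label{sec:general}

With $W=1$, the reduction of Section~\ref{sec:main} is a black box reduction. It maps \Iter{} on $2^m$ vertices to a valid instance on a
subset of $[2^{3m+5}]$ with the usual order. Each query to membership or to $f$ is answered with $O(1)$ queries to $s$. The proof of
containment in \PLS{} is also a black box reduction.

\begin{corollary}\label{cor:bb}
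In the black box model, \RT{} is \PLS-complete, even on valid instances in which $L\subseteq[2^n]$ carries the usual order. On such
instances it needs $2^{\Omega(n)}$ queries, also for bounded-error randomized algorithms. It belongs to neither \PPA{} nor \PPP, and in
particular not to \PPAD.
\end{corollary}

\begin{proof}
We have just observed completeness. Aaronson \cite{Aar06} proved that finding a local minimum of a function with $O(m)$-bit values on the
$m$-dimensional hypercube needs $2^{\Omega(m)}$ randomized queries. That problem reduces to \Iter{} with $O(m)$-bit vertices, at a cost of
$O(m)$ queries per query, which gives the lower bound. G\"o\"os et al.\ \cite{GHJ24} proved that in the black box model
$\PLS\not\subseteq\PPP$ and $\cc{SOPL}\not\subseteq\PPA$, where $\cc{SOPL}\subseteq\PLS$. Finally, $\PPAD\subseteq\PPA$.
\end{proof}

So containment in \PPAD{} depends on the grid. We now show that containment in \PLS{} depends on the rank function.

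\begin{theorem}\label{thm:unranked}
In the black box model, \LT{} belongs to none of \PLS, \PPA{} and \PPP. More precisely, every black box reduction from \LT{} on $n$-bit
elements to \Iter{} uses $\Omega(2^n)$ queries.
\end{theorem}

\begin{proof}
The valid instances of Corollary~\ref{cor:bb} are also instances of \LT, which excludes \PPA{} and \PPP.

For \PLS, we fix $L=\{0,1\}^n$ and $\bot=0^n$, and let a single query return a whole value of $\wedge$, $\vee$ or $f$. A reduction to \Iter{}
with $q$ queries provides two decision trees of depth at most $q$ for each vertex $v$. The first computes $s(v)$. The second outputs an answer
to \LT, which must be correct whenever $v$ is a solution.

The natural numbers, with the operations $\min$ and $\max$, the least element $0$ and the map $x\mapsto x+1$, contain neither a witness nor a
fixed point. Call a set of query--answer pairs {\em safe} if $\bot$ and the strings occurring in it can be labelled by distinct natural numbers,
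with $\bot$ labelled $0$, so that every answer agrees with this structure. Every subset of a safe set is safe.

A safe set with at most $(2^n-4)/3$ pairs can be extended safely by an answer to any further query. To see this, give unused labels to any
unlabelled arguments of the query. For a query to $\wedge$ or $\vee$, answer with the argument of smaller or larger label. For a query $f(x)$,
where $x$ has label $\ell$, answer with the string labelled $\ell+1$, first assigning this label to an unlabelled string if necessary. Each pair
mentions at most three strings, so an unlabelled string is available.

Suppose that $3q+4\le(2^n-4)/3$. Call a vertex $v$ {\em reachable} if the tree for $s(v)$ has a safe root-to-leaf path whose output exceeds $v$.
The vertex $0$ is reachable, because its tree can be followed safely and $s(0)>0$ on every input. Let $v$ be the largest reachable vertex, and
fix a safe path with output $v'>v$.

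Extend this path safely along the tree for $s(v')$. The new path is itself safe, so its output is at most $v'$, by the maximality of $v$. Thus $v$
is a solution of \Iter{} on every input that agrees with the answers so far. Continue safely along the second tree of $v$, obtaining a claimed fixed
point or witness. Then continue with the at most four queries needed to check this claim. All the answers agree with the natural numbers, so the check
fails. Any input that agrees with these answers contradicts the correctness of the reduction. Hence $3q+4>(2^n-4)/3$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that Tarski's theorem, on lattices with a computable rank, is exactly as hard as local search. This is so already for the integer points
of polyhedral lattices, and for the simplest quadratic supermodular games played on them. The reduction to Brouwer's theorem, and the fast query
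algorithms, are features of lattices into which one can round.

Several questions remain. The most prominent is whether \Tarski{} on the full grid is complete for some natural class. Our sweeps do not appear to help
there, since they rely on excluding most grid points from the lattice. Second, Lemma~\ref{lem:encode} uses exponentially large coefficients. Is \IT{} still
\PLS-hard when the coefficients of the variables are bounded by a polynomial, or by a constant? Third, \LT{} lies outside the classical subclasses of
\TFNP{} in the black box model. Is it equivalent to the search problem for the principle that every finite partial order has a maximal element, where we
are given the order and a map that claims to move every element strictly upwards?

\appendix

\section{Computing the dimension of a lattice is \cc{NP}-hard}\label{app:dim}

The {\em dimension} of a finite poset with $n$ elements is the least $k$ for which it has an order embedding into $[n]^k$. For each fixed $k\ge3$, deciding
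whether a poset has dimension at most $k$ is \cc{NP}-complete \cite{Yan82}. The case of lattices was left open in \cite{EPRY20}. It follows from the classical
fact that the Dedekind--MacNeille completion preserves dimension (see \cite{Tro92}), once one notices that the completion is small whenever the dimension is.

\begin{proposition}
For every fixed $k\ge3$, it is \cc{NP}-complete to decide whether an explicitly given lattice has dimension at most $k$.
\end{proposition}

\begin{proof}
An embedding is a certificate, so the problem is in \cc{NP}. For hardness, let $P$ be a poset with $n$ elements. Let $\widehat P$ be the lattice, ordered by
inclusion, of all intersections of principal down-sets ${\downarrow}u=\{p:p\le u\}$. The empty intersection is $P$ itself. The map $u\mapsto{\downarrow}u$ embeds
$P$ in $\widehat P$, so $\dim P\le\dim\widehat P$.

Conversely, let $\varphi$ embed $P$ in $[n]^k$, and put $\psi(A)=\bigvee_{p\in A}\varphi(p)$ for $A\in\widehat P$. Clearly $\psi$ is monotone. Suppose that
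$\psi(A)\le\psi(A')$. Whenever $A'\subseteq{\downarrow}u$, we have $\varphi(p)\le\psi(A')\le\varphi(u)$ for every $p\in A$, and so $A\subseteq{\downarrow}u$. Since
$A'$ is an intersection of such down-sets, $A\subseteq A'$. Thus $\psi$ is an embedding. In particular, $\dim\widehat P\le k$ and $|\widehat P|\le n^k$.

Now generate $\widehat P$ by starting from the family $\{P\}$ and, for each $u\in P$ in turn, adding the intersections of ${\downarrow}u$ with all the sets found so
far. If the family ever has more than $n^k$ sets, then $\dim P>k$, and we output the lattice $\{0,1\}^{k+1}$, which has dimension $k+1$. Otherwise we output
$\widehat P$. This takes polynomial time, and the output has dimension at most $k$ exactly when $P$ does.
\end{proof}

\end{document}
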